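# Loss of exceptional objects and semiorthogonal components under smooth specialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of smooth complex projective varieties whose general fibre has an exceptional object and whose special fibre has none. The fibres are projective bundles over the product of a projective space and a Calabi–Yau variety. It follows that the existence of an exceptional object is not a deformation invariant. More generally, every admissible subcategory with nonzero Hochschild homology is lost in some smooth specialization.

# 1 Introduction

This paper concerns the behaviour of semiorthogonal decompositions in a family $\mathcal X\to B$ of smooth complex projective varieties over a curve. The model case is that of a $(-1)$-curve on a surface, whose structure sheaf is an exceptional object. Such a curve deforms to the nearby fibres. For surfaces of non-negative Kodaira dimension the existence of one also passes to the limit, since minimality is then a deformation invariant.

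The first half of this picture holds in general. Exceptional collections deform to the nearby fibres (Hu 2018a), and so do arbitrary semiorthogonal decompositions (Belmans, Okawa and Ricolfi 2020). The second half is the *specialization problem*, which asks what the derived category $D(\mathcal X_0)$ of a smooth limit inherits from the categories $D(\mathcal X_b)$, $b\neq0$ (see Hu 2018b). We consider it in the following form:

*If every $\mathcal X_b$ with $b\neq 0$ has an exceptional object, must $\mathcal X_0$ have one? If a fixed category is a semiorthogonal component of all these $D(\mathcal X_b)$, must $D(\mathcal X_0)$ have a component with at least the same Hochschild homology?*

There is some reason to expect a positive answer. Dubrovin (1998), and in greater generality Sanda and Shamoto (2020), conjecturally relate semiorthogonal decompositions of Fano varieties to quantum cohomology, which is constant in families.

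Three kinds of failure are known.

- In characteristic $2$ and in mixed characteristic, a classical Enriques surface can specialize to one with trivial canonical bundle, and all decompositions are then lost (Bastianelli et al. 2020, section 2). This relies on a jump of the geometric genus, which cannot occur over $\mathbb C$.
- Belmans, Okawa and Ricolfi (2020) asked whether a *given* decomposition of the generic fibre always has a limit, and the revised version of their paper reports a negative answer by Wu. The questions above are about all decompositions of $\mathcal X_0$ at once.
- The general blow-up of $\mathbb P^2$ in ten points contains a phantom (Krah 2024), while certain special blow-ups contain none (Borisov and Kemboi 2024). Here the lost component has zero Hochschild homology.

We answer both questions in the negative. For an admissible subcategory $\mathcal A$, put $h_{\mathcal A}(t)=\sum_i\dim HH_i(\mathcal A)\,t^i$, and write $h_Y$ for $h_{D(Y)}$. Our results are the following.

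**4.2.1. Theorem.** *Let $n\ge3$ be odd. There are a Calabi–Yau variety $Y$ of dimension $n$, a smooth projective toric variety $F$, and two smooth projective families over $\mathbb A^1$, both trivial over $\mathbb A^1\setminus 0$, with a common special fibre $X_0$ and with general fibres $X$ and $Y\times F$, such that:*

*(i) $D(X)$ contains an exceptional object;*

*(ii) for every smooth projective variety $Z$ and every admissible subcategory $\mathcal A\subset D(X_0\times Z)$, the Laurent polynomial $h_{\mathcal A}$ is divisible by $h_Y$.*

*Neither $X_0$ nor $Y\times F$ has an exceptional object.*

**4.2.3. Theorem.** *Let $\mathcal C$ be an admissible subcategory of the derived category of a smooth projective variety, with $HH_*(\mathcal C)\ne0$. Then there is a smooth projective family $\mathcal X\to\mathbb A^1$, trivial over $\mathbb A^1\setminus0$, such that $\mathcal C$ embeds as an admissible subcategory of $D(\mathcal X_b)$ for all $b\neq0$, while no admissible subcategory of $D(\mathcal X_0)$ has the same Hochschild homology as $\mathcal C$.*

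Our varieties are uniruled and have nonzero holomorphic $n$-forms. They therefore do not decide Hu's question on *full* exceptional collections, nor the question of Bastianelli et al. (2020) on the deformation invariance of indecomposability.

The category $D(X)$ is glued from copies of $D(Y)$. We arrange for two of these copies to be glued along a complex $W$ which has the class of a line bundle in $K_0(Y)$, but has a spherical sheaf $\mathcal O_D$ as a direct summand. The first property lets us deform $X$ to a product. The second lets two copies of $\mathcal O_D$ combine into an exceptional object. Realizing a prescribed gluing on a projective bundle is an idea of Orlov (2016).

Chapter 2 reviews Hochschild homology and derives the obstruction behind part (ii). Chapter 3 constructs $Y$ and $W$ from a Coble surface. Chapter 4 turns $W$ into a vector bundle and proves the two theorems.

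# 2 Hochschild homology of semiorthogonal components

We work over $\mathbb C$. A **variety** is smooth, connected and projective, and it is **Calabi–Yau** if its canonical bundle is trivial. A **family** is a smooth projective morphism with connected fibres to a smooth connected curve. We write $D(X)$ for the bounded derived category of coherent sheaves, and all functors are derived. An object is **acyclic** if its hypercohomology vanishes. An object $E$ is **exceptional** if $\operatorname{Ext}^*(E,E)=\mathbb C\cdot\mathrm{id}$.

We use the calculus of kernels of Căldăraru and Willerton (2010), writing convolution as juxtaposition. Let $1_X=\mathcal O_\Delta$ and $S_X=\Delta_*\omega_X[\dim X]$ be the identity kernel and the Serre kernel, and put
$$HH^j(X)=\operatorname{Hom}(1_X,1_X[j]),\qquad HH_i(X)=\operatorname{Hom}(S_X^{-1}[i],1_X).$$
Composition makes $HH_*(X)$ a graded module over $HH^*(X)$. A kernel $Q\in D(X\times X)$ with right adjoint $Q^R$ induces an endomorphism $Q_*$ of $HH_i(X)$. It sends $\alpha$ to the composite
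$$S_X^{-1}[i]\longrightarrow QS_X^{-1}Q^R[i]\xrightarrow{\;Q\alpha Q^R\;}QQ^R\longrightarrow 1_X,\tag{2.0.1}$$
whose outer arrows come from adjunction and do not depend on $\alpha$.

Let $\mathcal A\subset D(X)$ be admissible. By Kuznetsov (2011), the decomposition $\langle\mathcal A^\perp,\mathcal A\rangle$ induces a decomposition $\langle D(X)\boxtimes\mathcal A^\perp,\ D(X)\boxtimes\mathcal A\rangle$ of $D(X\times X)$. Decomposing the identity kernel gives a triangle
$$Q\xrightarrow{\ \varepsilon\ }1_X\longrightarrow Q',\qquad \operatorname{Ext}^*(Q,Q')=0.\tag{2.0.2}$$
We call $Q$ the **projection kernel** of $\mathcal A$.

**2.0.3. Theorem (Kuznetsov 2009; Macrì and Stellari 2009, Theorem 1.2).**

*(i) If $Q$ is the projection kernel of $\mathcal A$, then $Q_*$ is idempotent, and its image is the Hochschild homology $HH_*(\mathcal A)$ of $\mathcal A$ with its induced dg-enhancement.*

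*(ii) There are isomorphisms $HH_i(X)\cong\bigoplus_{p-q=i}H^q(X,\Omega^p_X)$ which identify $Q_*$, for any kernel $Q$, with the correspondence on $H^*(X,\mathbb C)$ given by the Mukai vector $\operatorname{ch}(Q)\sqrt{\operatorname{td}(X\times X)}$.*

In particular, $h_{\mathcal A}$ involves only the powers $t^i$ with $|i|\le\dim X$. An exceptional object generates an admissible subcategory with $h_{\mathcal A}=1$.

## 2.1 Components in families

**2.1.1. Theorem (Belmans, Okawa and Ricolfi 2020, Theorem B).** *Let $\mathcal X\to B$ be a family and $0\in B$. After replacing $B$ by an étale neighbourhood of $0$, a given decomposition $D(\mathcal X_0)=\langle\mathcal B_0,\mathcal A_0\rangle$ is the base change of a $B$-linear semiorthogonal decomposition $\operatorname{Perf}\mathcal X=\langle\mathcal B,\mathcal A\rangle$.*

The next fact is well known.

**2.1.2. Lemma.** *For a $B$-linear decomposition $\operatorname{Perf}\mathcal X=\langle\mathcal B,\mathcal A\rangle$, the polynomial $h_{\mathcal A_b}$ is independent of $b\in B$.*

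*Proof.* Decompose the structure sheaf of the diagonal of $\mathcal X\times_B\mathcal X$ as in (2.0.2). By base change (Kuznetsov 2011), this gives a perfect complex whose restriction to each fibre is the projection kernel $Q_b$ of $\mathcal A_b$. The Mukai vectors of the $Q_b$ are therefore locally constant.

By Theorem 2.0.3 they define a continuous idempotent endomorphism of the $C^\infty$ vector bundle with fibres $\bigoplus_{p-q=i}H^{p,q}(\mathcal X_b)$. Its rank at $b$ is $\dim HH_i(\mathcal A_b)$, and the rank of a continuous family of idempotents is locally constant. $\square$

## 2.2 Products with a Calabi–Yau variety

Pirozhkov (2023) shows that if $Y$ is finite over an abelian variety, then all decompositions of $D(Y\times F)$ are induced from $D(F)$. For an arbitrary Calabi–Yau variety we have a homological version of this statement.

**2.2.1. Proposition.** *Let $Y$ be a Calabi–Yau variety of dimension $n$, let $F$ be any variety, and let $\mathcal A\subset D(Y\times F)$ be admissible. Then $h_{\mathcal A}=h_Y\cdot q$ for a Laurent polynomial $q$ with non-negative integer coefficients.*

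The proof combines two known facts. The Hochschild homology of a Calabi–Yau category is free of rank one over its Hochschild cohomology (cf. Kuznetsov 2019), and semiorthogonal decompositions respect the module structure (cf. Pirozhkov 2022). We include an argument for the second.

**2.2.2. Lemma.** *If $Q$ is the projection kernel of an admissible subcategory of $D(X)$, then the image and the kernel of $Q_*$ are graded $HH^*(X)$-submodules of $HH_*(X)$.*

*Proof.* A class $\xi\in HH^j(X)$ gives two morphisms $\xi Q,\ Q\xi\colon Q\to Q[j]$. By the interchange law, both become $\xi\circ\varepsilon$ after composition with $\varepsilon[j]$. By (2.0.2), composition with $\varepsilon[j]$ is a bijection
$$\operatorname{Hom}(Q,Q[j])\longrightarrow\operatorname{Hom}(Q,1_X[j]).$$
Hence $\xi Q=Q\xi$.

Now substitute $\xi\alpha$ for $\alpha$ in (2.0.1). The middle arrow acquires the factor $Q\xi Q^R=\xi QQ^R$, and the interchange law moves $\xi$ past the last arrow. Thus $Q_*(\xi\alpha)=\pm\,\xi\,Q_*(\alpha)$ for homogeneous $\xi$ and $\alpha$, which gives both assertions. $\square$

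*Proof of Proposition 2.2.1.* The graded algebra $R=HH^*(Y)$ is finite-dimensional and vanishes in negative degrees, and $R^0=\mathbb C$. By the graded Nakayama lemma, finitely generated graded projective $R$-modules are free.

Since $S_Y\cong1_Y[n]$, the module $HH_*(Y)$ is free of rank one over $R$. Let $R$ act on $HH_*(Y\times F)$ through $\xi\mapsto\xi\boxtimes\mathrm{id}$. By the Künneth formula,
$$HH_*(Y\times F)\cong HH_*(Y)\otimes HH_*(F)$$
is a graded free $R$-module. Lemma 2.2.2 shows that $HH_*(\mathcal A)$ is a graded direct summand of it. So $HH_*(\mathcal A)$ is free, that is, a direct sum of shifted copies of $HH_*(Y)$. $\square$

**2.2.3. Corollary.** *Let $\mathcal X\to\mathbb A^1$ be a family with $\mathcal X_b\cong Y\times F$ for all $b\ne0$, where $Y$ is Calabi–Yau of dimension $n$. Then $h_Y$ divides $h_{\mathcal A}$ for every admissible $\mathcal A\subset D(\mathcal X_0)$. If $h_{\mathcal A}\neq0$, its highest and lowest degrees differ by at least $2n$.*

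*Proof.* By Theorem 2.1.1 and Lemma 2.1.2, some admissible subcategory of $D(Y\times F)$ has the polynomial $h_{\mathcal A}$, so Proposition 2.2.1 applies. For the last assertion, both $t^n$ and $t^{-n}$ occur in $h_Y$, because $H^0(Y,\Omega^n_Y)$ and $H^n(Y,\mathcal O_Y)$ are nonzero. $\square$

# 3 Coble surfaces and Calabi–Yau varieties

Throughout this chapter, $n\ge3$ is odd and $k=n-3$. The case $k=0$, where $\mathbb P^k$ is a point, already suffices for the statement on exceptional objects.

## 3.1 Coble surfaces

Take an irreducible plane sextic with exactly ten nodes, for instance a general projection of the rational normal curve of degree six. Let $\Sigma$ be the blow-up of $\mathbb P^2$ at the nodes, and let $K=\omega_\Sigma$, so that $c_1(K)^2=-1$. The strict transform $\Gamma$ of the sextic is a smooth member of $|K^{-2}|$. Let $e$ be one of the ten exceptional curves.

**3.1.1. Lemma.**

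*(i) The line bundles $K^{-1}$ and $K^2$ are acyclic.*

*(ii) There is a sheaf $U_0$ on $\Sigma$ such that $U_0$ and $U_0\otimes K$ are acyclic and*
$$[U_0]=[\mathcal O(e)]+[K^{-1}]-1\quad\text{in }K_0(\Sigma).$$

*Proof.* (i) A cubic through the ten nodes would meet the sextic with total multiplicity at least $20>18$. So $H^0(K^{-1})=0$. We also have $H^2(K^{-1})=H^0(K^2)^*=0$ and $\chi(K^{-1})=1+c_1(K)^2=0$. Thus $K^{-1}$ is acyclic, and by Serre duality so is $K^2$.

(ii) The sections of $K^{-1}(e)$ are the cubics through the other nine nodes. This bundle has $\chi=1$ and $H^2=0$. If it had two independent sections, some cubic would pass through nine nodes and one further point of the sextic, which again contradicts Bézout's theorem. So the cohomology of $K^{-1}(e)$ is spanned by a single global section. The same holds for $\mathcal O(e)$.

Choose a point $x$ at which neither of these two sections vanishes, and put $U_0=\mathcal I_x\otimes K^{-1}(e)$. Then $U_0$ and $U_0\otimes K=\mathcal I_x(e)$ are acyclic.

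Any two points of $\Sigma$ are joined by a chain of rational curves, so they have the same class in $K_0(\Sigma)$. Since $K^{-1}$ has degree one on $e$,
$$([\mathcal O(e)]-1)([K^{-1}]-1)=[\mathcal O_e]-[\mathcal O_e(-1)]=[\mathcal O_x].$$
Substituting this into $[U_0]=[K^{-1}(e)]-[\mathcal O_x]$ gives the formula. $\square$

Now put
$$D=\Sigma\times\mathbb P^k,\qquad N=\omega_D=K\boxtimes\mathcal O(-k-1),\qquad\Lambda=\mathcal O(e)\boxtimes\mathcal O.$$
Then $\dim D=n-1$. The Künneth formula, Serre duality and Lemma 3.1.1(i) give
$$H^*(\mathcal O_D)=\mathbb C,\qquad H^*(N)=\mathbb C[1-n],\qquad H^*(N^2)=0.\tag{3.1.2}$$

**3.1.3. Lemma.** *There is an object $U$ of the derived category of $D$ such that $U$ and $U\otimes N$ are acyclic and $[U]=[\Lambda]+[N^{-1}]-1$.*

*Proof.* On $\mathbb P^k$, consider
$$J=\bigoplus_{j=1}^k\mathcal O(k+1-j)^{\oplus\binom{k+1}{j}}[j-1].$$
Then $J(-k-1)$ is acyclic. Because $k$ is even, the Koszul complex gives $[J]=[\mathcal O(k+1)]-1$. So
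$$U=(U_0\boxtimes\mathcal O)\oplus(K^{-1}\boxtimes J)$$
has the required class. It is acyclic because $U_0$ and $K^{-1}$ are. Its twist by $N$ is acyclic because $U_0\otimes K$ and $J(-k-1)$ are. $\square$

## 3.2 An elliptic fibration with a section

We embed $D$ in a Calabi–Yau variety by the construction of Borcea (1997) and Voisin (1993).

**3.2.1. Proposition.** *There is a Calabi–Yau variety $Y$ of dimension $n$ with a morphism $p\colon Y\to D$ and a section $i\colon D\to Y$ such that, identifying $D$ with its image,*
$$p^*N\cong\mathcal O_Y(D+\Theta)$$
*for a divisor $\Theta$, not necessarily effective, whose support is disjoint from $D$.*

*Proof.* Let $\widetilde\Sigma\to\Sigma$ be the double cover branched along $\Gamma$. Its canonical bundle is trivial. The ramification curve $\widetilde\Gamma$ is the zero divisor of a section $w$ of the pullback of $K^{-1}$, and the covering involution sends $w$ to $-w$.

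Let $M\to\mathbb P^k$ be the Weierstrass fibration $y^2=x^3+ax+b$, where $a$ and $b$ are general forms of degrees $4(k+1)$ and $6(k+1)$. It is smooth by Bertini's theorem, and its canonical bundle is trivial. The fixed locus of the involution $y\mapsto-y$ is a smooth divisor, the disjoint union of the zero section $P_0$ and the divisor $P_1=\{y=0\}$. The quotient $z=x/y$ is a rational section of the pullback of $\mathcal O(-k-1)$. It changes sign under the involution, and near $P_0$ it is an equation of $P_0$.

The product involution $\iota$ of $\widetilde\Sigma\times M$ has the fixed locus $\widetilde\Gamma\times(P_0\sqcup P_1)$, which is smooth of codimension two. Let $Y$ be the quotient by $\iota$ of the blow-up along this locus. Then $Y$ is smooth and projective, and it is the crepant resolution of the transversal $A_1$-singularities of $(\widetilde\Sigma\times M)/\iota$. Each of the two involutions fixes a divisor, so each changes the sign of the volume form. The product of the two volume forms is therefore invariant, and it trivializes $\omega_Y$.

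The projections give $p\colon Y\to\Sigma\times\mathbb P^k$. The strict transform of $\widetilde\Sigma\times P_0$ is isomorphic to $\widetilde\Sigma\times P_0$, and its quotient by $\iota$ is a section of $p$.

Finally, $z/w$ is invariant, so it descends to a rational section of $p^*N$. We claim that it is an equation of $D$ near every point of $D$. This is clear where $w\ne0$. Where $w=0$, use the chart $z=wz'$ of the blow-up, which contains the strict transform. There $\iota(w,z')=(-w,z')$, so $w^2$ and $z'$ are part of a system of coordinates on $Y$, and $D=\{z'=0\}$. Thus the divisor of $z/w$ has the form $D+\Theta$ with $\Theta$ disjoint from $D$. $\square$

In particular, the normal bundle of $D$ in $Y$ is $N$.

## 3.3 The gluing complex

From now on, $\mathcal O_D$ also denotes $i_*\mathcal O_D\in D(Y)$.

**3.3.1. Proposition.** *There are an object $W\in D(Y)$ with $[W]=[p^*\Lambda]$ in $K_0(Y)$ and a morphism $\mu\colon\mathcal O_D\otimes W\to\mathcal O_D$ such that the map*
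$$\operatorname{Ext}_Y^*(\mathcal O_D,\mathcal O_D)^{\oplus2}\longrightarrow\operatorname{Ext}_Y^*(\mathcal O_D\otimes W,\mathcal O_D),\qquad(\alpha,\beta)\longmapsto\beta\circ\mu-\mu\circ(\alpha\otimes\mathrm{id})$$
*is surjective, with kernel spanned by $(\mathrm{id},\mathrm{id})$.*

*Proof.* Write $\Theta=\Theta_+-\Theta_-$ with $\Theta_\pm$ effective and disjoint from $D$. Put
$$W''=\mathcal O_Y(\Theta_--D)\otimes\bigl(\mathcal O_{\Theta_+}\oplus\mathcal O_{\Theta_-}[1]\bigr),\qquad W'=p^*U\oplus W'',\qquad W=\mathcal O_D\oplus W'.$$
Let $\mu$ be the multiplication $\mathcal O_D\otimes\mathcal O_D\to\mathcal O_D$ on the first summand and zero on the second.

The three constituents of $W$ have the classes
$$[\mathcal O_D]=1-[\mathcal O_Y(-D)],\qquad [p^*U]=[p^*\Lambda]+[p^*N^{-1}]-1,$$
$$[W'']=[\mathcal O_Y(-D)]-[\mathcal O_Y(-D-\Theta)]=[\mathcal O_Y(-D)]-[p^*N^{-1}].$$
Their sum is $[p^*\Lambda]$.

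Next we compute the Ext groups. The resolution $\mathcal O_Y(-D)\to\mathcal O_Y$ of $\mathcal O_D$ has zero differential after restriction to $D$, so $i^*i_*\mathcal O_D=\mathcal O_D\oplus N^{-1}[1]$. For any $G\in D(Y)$, adjunction therefore gives
$$\operatorname{Ext}^*_Y(\mathcal O_D\otimes G,\mathcal O_D)\cong H^*\bigl(D,(i^*G)^\vee\bigr)\oplus H^{*-1}\bigl(D,(i^*G)^\vee\otimes N\bigr).$$
We apply this three times, using (3.1.2).

- For $G=\mathcal O_Y$ we get $\operatorname{Ext}^*(\mathcal O_D,\mathcal O_D)=\mathbb C\cdot\mathrm{id}\oplus\mathbb C\cdot u$, with $u$ of degree $n$.
- For $G=\mathcal O_D$ we get
$$H^*(\mathcal O_D)\oplus H^{*-1}(N)^{\oplus2}\oplus H^{*-2}(N^2)=\mathbb C\oplus\mathbb C^2[-n].$$
- For $G=W'$ we have $i^*G=U$. The two summands are Serre dual to $H^*(U\otimes N)$ and $H^*(U)$, so they vanish.

Thus the target of our map is $\mathbb C\oplus\mathbb C^2[-n]$, and its part of degree zero is spanned by $\mu$. It remains to show that $u\circ\mu$ and $\mu\circ(u\otimes\mathrm{id})$ are linearly independent.

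Let $\eta\colon\mathcal O_Y\to\mathcal O_D$ be the quotient map. Both $\mathrm{id}\otimes\eta$ and $\eta\otimes\mathrm{id}$ are sections of the multiplication. Moreover $u\circ\eta=0$, since it lies in $H^n(\mathcal O_D)$. Precomposition with the two sections therefore sends
$$u\circ\mu\longmapsto(u,u),\qquad\mu\circ(u\otimes\mathrm{id})\longmapsto(u,0).$$
These two vectors are linearly independent. $\square$

**3.3.2. Remark.** The Coble surface is chosen for the vanishing of $H^*(N^2)$. For a del Pezzo divisor in a Calabi–Yau threefold, this group would be nonzero and the map above would not be surjective. $\triangle$

# 4 Exceptional objects on projective bundles

For a vector bundle $V$ we put $\mathbb P(V)=\operatorname{Proj}\operatorname{Sym}V$, so that $\mathcal O(1)$ has direct image $V$. All filtrations of vector bundles are finite filtrations by subbundles.

## 4.1 Complexes as direct images of vector bundles

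In this section, $Y$ is any variety and $m\ge1$. We write $\pi\colon Y\times\mathbb P^m\to Y$ for the projection, and $\mathcal O(j)$ for the line bundles pulled back from $\mathbb P^m$.

**4.1.1. Proposition.** *Let $C=(C^0\to\dots\to C^m)$ be a complex of vector bundles on $Y$ with $[C]=1$ in $K_0(Y)$. There are vector bundles $V$ and $V'$ of rank at least two on $Y\times\mathbb P^m$ such that:*

*(i) $\pi_*V\cong C$ in $D(Y)$;*

*(ii) $V'$ is a direct sum of line bundles $\mathcal O(-j)$;*

*(iii) $V$ and $V'$ have filtrations with $\operatorname{gr}V\cong\operatorname{gr}V'$ as ungraded vector bundles.*

The proof uses three lemmas. The first writes the differential of $C$ into a descent datum.

**4.1.2. Lemma.** *For any complex $C=(C^0\to\dots\to C^m)$ of vector bundles on $Y$, there is a vector bundle $V_1$ on $Y\times\mathbb P^m$ with $\pi_*V_1\cong C$ and $[V_1]=\sum_i[C^i\boxtimes\Omega^i_{\mathbb P^m}]$.*

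*Proof.* On the standard affine cover of $\mathbb P^m$, the forms $h_{ab}=d\log(x_a/x_b)$ are a Čech cocycle. Its class $h$ spans $H^1(\Omega^1)$, and $H^*(\mathbb P^m,\Omega^i)$ is spanned by $h^i$, in degree $i$.

Let $d_C$ be the differential of $C$. On the overlaps, define endomorphisms of $\bigoplus_iC^i\boxtimes\Omega^i$ by
$$\theta_{ab}(c\otimes\omega)=d_C(c)\otimes(h_{ab}\wedge\omega).$$
Then $\theta_{ab}+\theta_{bc}=\theta_{ac}$, and $\theta_{ab}\theta_{bc}=0$ because $d_C^2=0$. So the automorphisms $1+\theta_{ab}$ satisfy the cocycle condition and define a vector bundle $V_1$.

This bundle has a decreasing filtration with $\operatorname{gr}^i=C^i\boxtimes\Omega^i$, and the extension of $\operatorname{gr}^i$ by $\operatorname{gr}^{i+1}$ has class $\pm d_C\otimes h$. Hence $\pi_*\operatorname{gr}^i=C^i[-i]$, and the connecting map $\pi_*\operatorname{gr}^i\to\pi_*\operatorname{gr}^{i+1}[1]$ is $\pm d_C$.

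If the $i$-th graded piece of a finitely filtered complex has cohomology only in degree $i$, for every $i$, then the complex is quasi-isomorphic to the complex formed by these cohomology objects and the connecting maps (Beilinson, Bernstein and Deligne 1982, section 3.1). Changing the signs of differentials does not change a complex up to isomorphism. So $\pi_*V_1\cong C$. $\square$

**4.1.3. Lemma.** *Every vector bundle $G$ on a variety is one of the graded pieces of some filtration of a trivial bundle.*

*Proof.* For a sufficiently ample line bundle $H$, both $G\otimes H$ and $H$ are globally generated. So $G$ is a quotient of some $(H^{-1})^{\oplus a}$, which is a subbundle of a trivial bundle. $\square$

The last lemma is a form of the criterion of Heller (1965).

**4.1.4. Lemma.** *If two vector bundles $A$ and $A'$ on a variety have the same class in $K_0$, then there is a vector bundle $G$ such that $A\oplus G$ and $A'\oplus G$ have filtrations with isomorphic associated graded bundles.*

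*Proof.* In the free abelian group on isomorphism classes of vector bundles, $A-A'$ is an integral combination of the relations defining $K_0$. Form the direct sum of the exact sequences occurring with a positive sign, and the direct sum of those occurring with a negative sign. This gives exact sequences $0\to G_j'\to G_j\to G_j''\to0$ for $j=1,2$, with
$$A\oplus G_1'\oplus G_1''\oplus G_2\ \cong\ A'\oplus G_1\oplus G_2'\oplus G_2''.$$
Take $G=G_1\oplus G_2$. $\square$

*Proof of Proposition 4.1.1.* Let $V_1$ be as in Lemma 4.1.2. The exact sequences
$$0\to\Omega^i\to\mathcal O(-i)^{\oplus\binom{m+1}{i}}\to\Omega^{i-1}\to0$$
show that $[\Omega^i]-(-1)^i$ is an integral combination of $[\mathcal O(-1)],\dots,[\mathcal O(-m)]$. Since $[C]=1$, we get
$$[V_1]=1+\sum_{j=1}^m\pi^*\alpha_j\cdot[\mathcal O(-j)]\qquad\text{with }\alpha_j\in K_0(Y).$$
Write $\alpha_j$ as a difference of two bundles and apply Lemma 4.1.3 to the first. This gives a vector bundle $A_j$ on $Y$ such that $\alpha_j+[A_j]=a_j$ is a non-negative integer. Hence
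$$V_2=V_1\oplus\bigoplus_{j=1}^mA_j\boxtimes\mathcal O(-j)\qquad\text{and}\qquad V_2'=\mathcal O\oplus\bigoplus_{j=1}^m\mathcal O(-j)^{\oplus a_j}$$
have the same class in $K_0(Y\times\mathbb P^m)$.

Choose $G$ for this pair by Lemma 4.1.4. By Lemma 4.1.3 applied to $G(1)$, the bundle $G$ is a graded piece of a filtration of $\mathcal O(-1)^{\oplus a}$ for some $a\ge1$. Put
$$V=V_2\oplus\mathcal O(-1)^{\oplus a},\qquad V'=V_2'\oplus\mathcal O(-1)^{\oplus a}.$$
These bundles have filtrations whose graded pieces agree, except for one piece, which is $V_2\oplus G$ for $V$ and $V_2'\oplus G$ for $V'$. Refining this piece by the filtrations of Lemma 4.1.4 gives (iii). Part (ii) holds by construction. Part (i) holds because $\pi_*\mathcal O(-j)=0$ for $1\le j\le m$. $\square$

## 4.2 Degenerations of projective bundles

**4.2.1. Theorem.** *Let $n\ge3$ be odd. There are a Calabi–Yau variety $Y$ of dimension $n$, a smooth projective toric variety $F$, and two smooth projective families over $\mathbb A^1$, both trivial over $\mathbb A^1\setminus 0$, with a common special fibre $X_0$ and with general fibres $X$ and $Y\times F$, such that:*

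*(i) $D(X)$ contains an exceptional object;*

*(ii) for every smooth projective variety $Z$ and every admissible subcategory $\mathcal A\subset D(X_0\times Z)$, the Laurent polynomial $h_{\mathcal A}$ is divisible by $h_Y$.*

*Neither $X_0$ nor $Y\times F$ has an exceptional object.*

*Proof.* Take $Y$ from Proposition 3.2.1, and $W$ and $\mu$ from Proposition 3.3.1. For suitable integers $l$ and $m\ge1$, the object $W^\vee\otimes p^*\Lambda[-2l]$ is represented by a complex $C$ of vector bundles in degrees $0,\dots,m$. Its class in $K_0(Y)$ is $1$. Let $V$ and $V'$ be given by Proposition 4.1.1, and put
$$X=\mathbb P(V),\qquad X_0=\mathbb P(\operatorname{gr}V)\cong\mathbb P(\operatorname{gr}V').$$
We have $\mathbb P(V')=Y\times F$, where $F$ is the projectivization of a sum of line bundles on $\mathbb P^m$ and hence is toric.

The Rees construction turns the filtration of $V$ into a vector bundle on $Y\times\mathbb P^m\times\mathbb A^1$. This bundle is the pullback of $V$ over $\mathbb A^1\setminus0$, and it restricts to $\operatorname{gr}V$ over $0$. Its projectivization is the first family. The second family is obtained from $V'$ in the same way.

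We prove (i). Let $f\colon X\to Y$ be the projection, and consider the shifted line bundle
$$L=\mathcal O_{\mathbb P(V)}(1)\otimes f^*p^*\Lambda^{-1}[2l].$$
Since $V$ has rank at least two and $\pi_*V\cong C$, we have
$$f_*\mathcal O_X=\mathcal O_Y,\qquad f_*L^{-1}=0,\qquad f_*L\cong W^\vee.$$
Put $E_1=f^*\mathcal O_D$ and $E_2=f^*\mathcal O_D\otimes L$. Adjunction and the projection formula give
$$\operatorname{Ext}^*(E_1,E_1)\cong\operatorname{Ext}^*(E_2,E_2)\cong\operatorname{Ext}_Y^*(\mathcal O_D,\mathcal O_D),$$
$$\operatorname{Ext}^*(E_2,E_1)=0,\qquad\operatorname{Ext}^*(E_1,E_2)\cong\operatorname{Ext}_Y^*(\mathcal O_D\otimes W,\mathcal O_D).$$
The last isomorphism is natural in both copies of $\mathcal O_D$. Let $\varphi\colon E_1\to E_2$ correspond to $\mu$, and let $E$ be the cone of $\varphi$.

In a dg-enhancement, the endomorphism complex of $E$ has a three-step filtration with pieces
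$$R\!\operatorname{Hom}(E_1,E_2)[-1],\qquad R\!\operatorname{Hom}(E_1,E_1)\oplus R\!\operatorname{Hom}(E_2,E_2),\qquad R\!\operatorname{Hom}(E_2,E_1)[1].$$
The third piece has no cohomology. We obtain a long exact sequence
$$\cdots\to\operatorname{Ext}^j(E,E)\to\operatorname{Ext}^j(E_1,E_1)\oplus\operatorname{Ext}^j(E_2,E_2)\xrightarrow{\ \delta\ }\operatorname{Ext}^j(E_1,E_2)\to\cdots\tag{4.2.2}$$
with $\delta(\alpha,\beta)=\beta\circ\varphi-\varphi\circ\alpha$. Under the identifications above, $\delta$ is the map of Proposition 3.3.1. It is surjective, and its kernel is spanned by $(\mathrm{id},\mathrm{id})$. Hence $E$ is exceptional.

For (ii), multiply the second family by $Z$. The result has general fibre $Y\times(F\times Z)$ and special fibre $X_0\times Z$, so Corollary 2.2.3 applies.

Finally, an exceptional object gives $h_{\mathcal A}=1$, which is not divisible by $h_Y$. So the last assertion follows from (ii) and Proposition 2.2.1. $\square$

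**4.2.3. Theorem.** *Let $\mathcal C$ be an admissible subcategory of the derived category of a smooth projective variety, with $HH_*(\mathcal C)\ne0$. Then there is a smooth projective family $\mathcal X\to\mathbb A^1$, trivial over $\mathbb A^1\setminus0$, such that $\mathcal C$ embeds as an admissible subcategory of $D(\mathcal X_b)$ for all $b\neq0$, while no admissible subcategory of $D(\mathcal X_0)$ has the same Hochschild homology as $\mathcal C$.*

*Proof.* Let $\mathcal C\subset D(Z)$, and choose an odd $n\ge3$ with $n>\dim Z$. Let $\mathcal X$ be the product of $Z$ and the first family of Theorem 4.2.1.

Since $E$ is exceptional, the Künneth formula shows that the Fourier–Mukai functor
$$D(Z)\longrightarrow D(X\times Z),\qquad G\longmapsto E\boxtimes G$$
is fully faithful. It has both adjoints, so it embeds $\mathcal C$ as an admissible subcategory.

The polynomial $h_{\mathcal C}$ is nonzero, and its highest and lowest degrees differ by at most $2\dim Z<2n$. It is therefore not divisible by $h_Y$, and Theorem 4.2.1(ii) finishes the proof. $\square$

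**4.2.4. Corollary.**

*(i) For every $r\ge1$, there are two deformation equivalent varieties of which one has an exceptional collection of length $r$ and the other has no exceptional object. In particular, the existence of an exceptional object is not determined by quantum cohomology or by any other deformation invariant.*

*(ii) For every variety $Z$, there is a family over $\mathbb A^1$ such that $D(Z)$ admits a $\mathbb C$-linear exact fully faithful functor to $D(\mathcal X_b)$ if and only if $b\ne0$.*

*Proof.* For (i), take $X\times\mathbb P^{r-1}$ and $X_0\times\mathbb P^{r-1}$. For (ii), apply Theorem 4.2.3 to $\mathcal C=D(Z)$. A fully faithful functor $D(Z)\to D(\mathcal X_0)$ would be of Fourier–Mukai type by Orlov (1997). Its image would then be admissible, with Hochschild homology $HH_*(Z)$. $\square$

**4.2.5. Remark.** By Lemma 2.1.2, the decomposition $\langle E^\perp,E\rangle$ of the general fibre does not extend over $X_0$, even after a ramified base change. The same holds for any other decomposition with a component whose Hochschild homology is one-dimensional. So the existence part of the valuative criterion of Belmans, Okawa and Ricolfi (2020) fails even if one may replace the given decomposition by another with the same Hochschild numbers. $\triangle$

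**4.2.6. Remark.** By Orlov (1992), $D(X)$ has a semiorthogonal decomposition into copies of $D(Y)$. These are indecomposable (Bridgeland 1999), and none of them is the category of a point. So $E$ violates the Jordan–Hölder property. That property was first disproved by Böhning, Graf von Bothmer and Sosna (2014); see also Kuznetsov (2013). Here it fails although every factor of one decomposition is the derived category of a Calabi–Yau variety. $\triangle$
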